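\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Chk}{\textsc{Check}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\title{Optimal Relative Error in Query Release\\ under Pure Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A private synthetic dataset describes rare subpopulations well only if small counts receive small errors. Relative-error query release therefore asks for every answer within a factor $1\pm\zeta$, up to an additive term $\alpha$. Under approximate differential privacy, $\alpha$ can be polylogarithmic, while the known general bounds under pure privacy grow polynomially with the number $n$ of records. We close this gap, which was left open by Ghazi et al.\ (2025). For $k$ statistical queries on a universe of size $N$, we give an $\eps$-differentially private synthetic histogram with $\alpha=O(\log N\log k/(\zeta\eps))$. The bound does not depend on $n$, holds for all $\zeta\in(0,1]$ simultaneously, and is optimal up to an absolute constant in the high-dimensional regime. The mechanism samples once from a Gibbs distribution over lists of multiplicative updates, and its analysis compares each list with its one-step extensions. For counting queries, we also give a pure-privacy mechanism that runs in time polynomial in $N$ and $k$, answers adaptively chosen queries, and loses a factor $\log^{3/2}n$ apart from lower-order logarithms.
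\end{abstract}

\section{Introduction}
Statistical agencies publish many counts computed from one sensitive dataset. Differential privacy \citep{DMNS06} limits what these counts reveal about any record, and a central question is how accurate they can remain. Consider $n$ records from a universe of size $N$ and a family of $k$ queries. \citet{BLR13} showed that pure privacy permits an additive error of order $n^{2/3}$ with only logarithmic dependence on $N$ and $k$. Private multiplicative weights \citep{HR10,HLM12} attains order $\sqrt n$ under approximate privacy. \citet{NU21} asked whether pure privacy allows this rate as well, and \citet{Fit26} recently proved that it does. The rate cannot be improved in high dimensions \citep{Har11}.

An error of order $\sqrt n$ erases every count below $\sqrt n$. To preserve such counts, \citet{PREM} studied \emph{relative} accuracy, where a query $f$ with true value $f(x)$ may be answered with error $\zeta f(x)+\alpha$. Their PREM mechanism achieves a polylogarithmic $\alpha$ under approximate privacy. Under pure privacy it needs $\alpha$ of order $\sqrt n$, and they left open the gap between this bound and their lower bound. The solution of the additive problem does not close that gap, since its error also grows as $\sqrt n$. This leaves the following question:
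\begin{quote}
\emph{Does pure differential privacy allow relative error with a polylogarithmic additive term, and what is the smallest such term?}
\end{quote}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\toprule
Statement & Privacy & Additive term $\alpha$\\
\midrule
Gibbs mechanism (Corollary~\ref{cor:relative}) & pure & $O(\log N\log k/(\zeta\eps))$\\
Sequential mechanism (Theorem~\ref{thm:seq}) & pure & $\widetilde O(\log^{3/2}n\,\log N\log k/(\zeta\eps))$\\
Sequential mechanism (Theorem~\ref{thm:seq}) & $(\eps,\delta)$ & $\widetilde O(\log^{3/2}n\,\log^{1/2}(1/\delta)\sqrt{\log N}\log k/(\zeta\eps))$\\
\midrule
\citet{PREM} & pure & $\widetilde O(\sqrt{n\log N\log k/(\zeta^2\eps)}+1/\eps)$\\
\citet{Fit26} & pure & $O(\sqrt{n\log N\log k/\eps})$, already for $\zeta=0$\\
\citet{PREM} & $(\eps,\delta)$ & $\widetilde O(\log^{3/2}n\,\log^{3/2}(1/\delta)\sqrt{\log N}\log k/(\zeta\eps))$\\
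\midrule
Lower bound (Proposition~\ref{prop:lower}) & pure & $\Omega(\log N\log k/(\zeta\eps))$ for large $n$\\
\bottomrule
\end{tabular}
\caption{Additive terms at relative error $\zeta$ and constant failure probability. The notation $\widetilde O(t)$ hides factors polylogarithmic in $t$. The lower bound concerns the parameter range stated in Proposition~\ref{prop:lower}.}
\label{tab:summary}
\end{table}

\subsection{Our Contributions}
\paragraph{Main results.}
Theorem~\ref{thm:main} gives an $\eps$-differentially private synthetic histogram $y$ such that, with probability at least $1-\beta$, every query satisfies
\[
 |f(y)-f(x)|\le 2\sqrt{\Lambda f(x)}+6\Lambda,
 \qquad \Lambda=\frac4\eps\log(8N)\log\frac{8k}{\beta}.
\]
Thus one output has $\alpha=7\Lambda/\zeta$ for every $\zeta\in(0,1]$. This mechanism may take exponential time. For counting queries, Theorem~\ref{thm:seq} gives a second mechanism that runs in polynomial time and still has a polylogarithmic $\alpha$ under pure privacy. It can either release a synthetic histogram or answer adaptively chosen queries.

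\paragraph{Lower bounds.}
Appendix~\ref{app:lower} proves a matching bound by the packing method of \citet{HT10} and \citet{Har11}. Put $\Lambda_0=\log N\log k/\eps$. In the high-dimensional regime and for $n\ge\Lambda_0$, the optimal additive term under pure privacy is
\[
 \Theta\bigl(\min\{\sqrt{n\Lambda_0},\ \Lambda_0/\zeta\}\bigr).
\]

\paragraph{Baseline comparisons.}
Table~\ref{tab:summary} lists the previous bounds. Since $f(x)\le n$, Theorem~\ref{thm:main} contains the square-root rate of \citet{Fit26}, in high-probability form, and replaces $n$ by the value of each individual query. Under approximate privacy, Theorem~\ref{thm:seq} saves a factor $\log(1/\delta)$ over PREM.

\subsection{Technical Overview}
Our use of Gibbs sampling follows work on metric voting by \citet{SFKY26}. They sample from a Gibbs distribution over ordered lists whose energy is a ratio. The ratio has no useful global sensitivity bound, but it becomes stable once its denominator is bounded below. Our energy for query release has a similar property. A list now consists of multiplicative updates, which together produce a histogram $y$. Its energy is a relative entropy, built from the ratios between the data and $y$. A Laplace step confines $y$ to a box in which every denominator $y_i$ is at least a $1/(8N)$ fraction of its largest possible value. The energy then has sensitivity $O(\log N)$, whatever the length of the list.

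The accuracy analysis needs a new argument. Both \citet{SFKY26} and \citet{BLR13} start from one short, good list and pay for the number of competing lists. Relative accuracy admits no short lists: already for point queries, the output must locate about $n/\alpha$ heavy cells. We instead allow lists of every length and charge a fixed cost per entry. If a query is answered badly, appending the corresponding update lowers the energy by much more than this cost. The extended list is then far more probable than the original. Appending is injective, so the lists with a badly answered query have small total probability (Lemma~\ref{lem:append}). The length of the sampled list never enters the bound.

The polynomial-time mechanism builds the list one update at a time through noisy tests, and it limits the number of updates that involve each element. Such individual budgets are usually analyzed under approximate privacy. We obtain pure privacy by adding a few large random spikes to the input. A likelihood interpolation (Lemma~\ref{lem:interp}) shows that the spikes also hide a change of size one.

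\section{Preliminaries}
Let $\X$ be a universe of size $N\ge2$, and put $L=\log(8N)$. Logarithms are natural unless a base is shown. A dataset with $n\ge1$ records is a histogram $x\in\mathbb Z_{\ge0}^{\X}$ with $\|x\|_1=n$.

\subsection{Relative Error}
A \emph{statistical query} is a vector $f\in[0,1]^{\X}$, and a \emph{counting query} has entries in $\{0,1\}$. We write $f(y)=\sum_if_iy_i$ for $y\in\R^{\X}$. Answers $(a_f)_{f\in\F}$ to a family $\F$ are \emph{$(\zeta,\alpha)$-accurate} if
\[
 |a_f-f(x)|\le\zeta f(x)+\alpha\qquad\text{for all }f\in\F.
\]
As in \citet{PREM}, a \emph{synthetic histogram} is a vector $y\in\R_{\ge0}^{\X}$, and its answers are $a_f=f(y)$.

\subsection{Differential Privacy}
Two histograms are \emph{neighbors} if one arises from the other by replacing a record. A mechanism $\mathcal M$ is \emph{$(\eps,\delta)$-differentially private} if
$\Pr[\mathcal M(x')\in S]\le\e^\eps\Pr[\mathcal M(x)\in S]+\delta$
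for all neighbors $x,x'$ and events $S$. Pure privacy, or $\eps$-differential privacy, is the case $\delta=0$. For an interactive mechanism, the inequality must hold for the view of every analyst.

We use four standard facts \citep{DR14}. Post-processing preserves privacy. Pure privacy parameters add under adaptive composition. Replacing $m$ records changes the output probabilities of an $\eps$-differentially private mechanism by a factor at most $\e^{m\eps}$. Finally, adding independent Laplace noise of scale $2/\eps$ to each coordinate of $x$ is $\eps$-differentially private.

\section{Relative-Entropy Framework for Updates}
For $z\in\R_{\ge0}^{\X}$ and $y\in\R_{>0}^{\X}$, define
\[
 \KL(z\|y)=\sum_i\Bigl(z_i\log\frac{z_i}{y_i}-z_i+y_i\Bigr),
\]
with $0\log0=0$. Each summand is nonnegative. A \emph{box} is a set $\B=\prod_i[\underline y_i,\overline y_i]$ with $0<\underline y_i\le\overline y_i$, and $\clip_\B$ moves each coordinate to the nearest point of its interval. The following is the usual potential estimate for multiplicative weights, combined with a projection as in \citet{HW01}.

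\begin{lemma}[Decrease under One Update]\label{lem:step}
Let $z\in\R_{\ge0}^{\X}$, $y\in\R_{>0}^{\X}$, $f\in[0,1]^{\X}$, $s\in\{\pm1\}$, and $\theta\in(0,1]$. Put $y'_i=y_i\e^{s\theta f_i}$. Then
\[
 \KL(z\|y)-\KL(z\|y')\ge s\theta\bigl(f(z)-f(y)\bigr)-\theta^2f(y).
\]
If $z$ belongs to a box $\B$, the same bound holds with $\clip_\B(y')$ in place of $y'$.
\end{lemma}
\begin{proof}
The left side equals $s\theta f(z)-\sum_iy_i(\e^{s\theta f_i}-1)$. Apply $\e^t-1\le t+t^2$ for $|t|\le1$, and then $f_i^2\le f_i$. For the second claim, the function $t\mapsto t-z_i\log t$ decreases on $(0,z_i]$ and increases on $[z_i,\infty)$. Clipping moves $y'_i$ toward $z_i$ without passing it, so it cannot increase $\KL(z\|y')$.
\end{proof}

\section{Stability of the Energy on a Private Box}
Fix $\eps>0$ and $\beta\in(0,1)$. This section finds a box that contains a slight shift of the data and on which one record has little influence on the energy.

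\subsection{Denominator Lower Bound}
Let $\widetilde x$ be obtained by adding independent Laplace noise of scale $4/\eps$ to each coordinate of $x$. Define
\[
 b=\frac4\eps\log\frac{2N}\beta,\qquad
 \underline y_i=\max\{\widetilde x_i-b,0\}+\frac bN,\qquad
 \overline y_i=\underline y_i+2b,
\]
and let $\B$ be the resulting box. The \emph{shifted histogram} $z$ has coordinates $z_i=x_i+b/N$.

\begin{lemma}[Denominator Lower Bound]\label{lem:box}
Releasing $\B$ is $(\eps/2)$-differentially private. We always have $\underline y_i\ge\e^{-L}\overline y_i$ for all $i$, and $z\in\B$ with probability at least $1-\beta/2$.
\end{lemma}
\begin{proof}
The box is a function of $\widetilde x$, which gives privacy. Since $\underline y_i\ge b/N$, we have $\overline y_i/\underline y_i\le2N+1\le\e^L$. Except with probability $N\e^{-b\eps/4}=\beta/2$, all noise terms have magnitude at most $b$. In that case $\max\{\widetilde x_i-b,0\}\le x_i\le\max\{\widetilde x_i-b,0\}+2b$ for all $i$, so $z\in\B$.
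\end{proof}

\subsection{Effect of Replacing One Record}
Define the \emph{energy} of $y\in\B$ by $E_x(y)=\KL(z\|y)$.

\begin{lemma}[Energy Change under Replacement]\label{lem:stable}
Fix any box $\B$ produced above. For neighbors $x,x'$, the values of $E_{x'}-E_x$ on $\B$ lie in an interval of length $2L$.
\end{lemma}
\begin{proof}
Suppose that $x'$ replaces a record $i$ by a record $j$. Then $E_{x'}(y)-E_x(y)=C+\log y_i-\log y_j$, where $C$ does not depend on $y$. By Lemma~\ref{lem:box}, each logarithm ranges over an interval of length at most $L$.
\end{proof}

\section{Gibbs Distributions over Update Lists}
Let $\F$ be a finite or countable family of statistical queries with public weights $p_f>0$, where $\sum_fp_f\le1$. For $k$ queries, the default choice is $p_f=1/k$. Set
\[
 \eta=\frac{\eps}{4L},\qquad \Lambda_f=\frac1\eta\log\frac8{\beta p_f}.
\]
An \emph{update} is a pair $a=(f,s)\in\F\times\{\pm1\}$. It has weight $q(a)=p_f/4$ and acts on $\B$ by
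\[
 a\cdot y=\clip_\B\Bigl(\bigl(y_i\e^{s\theta f_i}\bigr)_{i\in\X}\Bigr),
 \qquad \theta=\sqrt{\frac{\Lambda_f}{\max\{f(y),\Lambda_f\}}}.
\]
A \emph{list} $\omega$ is a finite, possibly empty, sequence of updates. Let $y_\omega$ be the result of applying them in order to $\underline y$, and let $\mu(\omega)$ be the product of their weights. Given $\B$, neither object depends on the data. Since $\sum_aq(a)\le1/2$, we have $\sum_\omega\mu(\omega)\le2$. As $E_x\ge0$, the Gibbs distribution
\[
 \Pi_x(\omega)=\frac{\mu(\omega)\exp(-\eta E_x(y_\omega))}{\sum_{\omega'}\mu(\omega')\exp(-\eta E_x(y_{\omega'}))}
\]
is well defined. The \emph{Gibbs mechanism} computes $\B$, draws $\omega\sim\Pi_x$, and releases $y_\omega$. It is an exponential mechanism \citep{MT07} with base measure $\mu$.

The next lemma says that a sampled list is nearly a local minimum of the energy.

\begin{lemma}[Local Optimality by Appending]\label{lem:append}
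Fix $x$ and $\B$. With probability at least $1-\beta/2$ over $\omega\sim\Pi_x$, every update $a=(f,s)$ satisfies
\[
 E_x(y_\omega)-E_x(a\cdot y_\omega)\le\Lambda_f.
\]
\end{lemma}
\begin{proof}
Denote the left side by $G_a(\omega)$, and let $\omega a$ be the list $\omega$ followed by $a$. By definition, $\Pi_x(\omega a)=\Pi_x(\omega)\,q(a)\,\e^{\eta G_a(\omega)}$. Every nonempty list has the form $\omega a$ for exactly one pair $(\omega,a)$. Therefore
\[
 \E_{\omega\sim\Pi_x}\Bigl[\sum_aq(a)\,\e^{\eta G_a(\omega)}\Bigr]=\sum_{\omega,a}\Pi_x(\omega a)\le1.
\]
By Markov's inequality, the sum in brackets is at most $2/\beta$ with probability at least $1-\beta/2$. Each term is then at most $2/\beta$, which gives $\eta G_a(\omega)\le\log(8/(\beta p_f))$.
\end{proof}

\section{Relative Error}
Local optimality of the energy now gives a separate error bound for each query.

\begin{theorem}[Query-Wise Error Bound]\label{thm:main}
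For every $\eps>0$ and $\beta\in(0,1)$, the Gibbs mechanism is $\eps$-differentially private. With probability at least $1-\beta$, its output $y$ satisfies, for all $f\in\F$,
\[
 |f(y)-f(x)|\le2\sqrt{\Lambda_ff(x)}+6\Lambda_f,
 \qquad \Lambda_f=\frac4\eps\log(8N)\log\frac8{\beta p_f}.
\]
\end{theorem}
\begin{proof}
\emph{Privacy.} Fix $\B$ and neighbors $x,x'$, and put $h(\omega)=E_{x'}(y_\omega)-E_x(y_\omega)$. Lemma~\ref{lem:stable} gives
\[
 \frac{\Pi_{x'}(\omega)}{\Pi_x(\omega)}=\frac{\e^{-\eta h(\omega)}}{\E_{\omega'\sim\Pi_x}[\e^{-\eta h(\omega')}]}\le\e^{2\eta L}=\e^{\eps/2}.
\]
This holds for every box, whether or not it contains $z$. Composition with Lemma~\ref{lem:box} proves the privacy claim.

\emph{Accuracy.} With probability at least $1-\beta$, we have $z\in\B$ and the conclusion of Lemma~\ref{lem:append} holds. Fix $f$, write $\Lambda=\Lambda_f$, and let $s$ be the sign of $f(z)-f(y)$, with $s=1$ in case of equality. Lemma~\ref{lem:step}, applied to the update $(f,s)$, gives
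$\theta|f(z)-f(y)|-\theta^2f(y)\le\Lambda$. By the choice of $\theta$,
\[
 |f(z)-f(y)|\le\theta f(y)+\frac\Lambda\theta\le2\sqrt{\Lambda\max\{f(y),\Lambda\}}.
\]
Since $L\ge1$, we have $\log(2N/\beta)\le L\log(8/\beta)$, and hence $0\le f(z)-f(x)\le b\le\Lambda$.

Put $D=|f(y)-f(x)|$. If $D\le3\Lambda$, we are done. Otherwise the preceding bounds force $f(y)>\Lambda$ and give $0<D-\Lambda\le2\sqrt{\Lambda(f(x)+D)}$. Squaring yields $(D-3\Lambda)^2\le4\Lambda f(x)+8\Lambda^2$, so $D\le2\sqrt{\Lambda f(x)}+6\Lambda$.
\end{proof}

\begin{corollary}[Optimal Relative Error]\label{cor:relative}
For any $k$ statistical queries, there is an $\eps$-differentially private mechanism whose synthetic histogram is, with probability at least $1-\beta$, $(\zeta,\alpha)$-accurate for all $\zeta\in(0,1]$ simultaneously, where
\[
 \alpha=\frac{28\log(8N)\log(8k/\beta)}{\zeta\eps}.
\]
\end{corollary}
\begin{proof}
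Take $p_f=1/k$ and use $2\sqrt{\Lambda_ff(x)}\le\zeta f(x)+\Lambda_f/\zeta$.
\end{proof}

\begin{remark}[Nonuniform weights]
On $\X=\{0,1\}^d$, give weight $(4d)^{-t}$ to each conjunction of $t\ge1$ literals. One histogram then serves all widths, with $\Lambda_f=O(d(t\log(2d)+\log(1/\beta))/\eps)$ at width $t$.
\end{remark}

\section{Polynomial Time and Adaptive Queries}
We now build the list sequentially, for $k$ counting queries. Fix $\eps,\zeta\in(0,1]$, $\beta\in(0,1)$, and $\delta\in[0,1)$. With $\log(12/0)=\infty$, set
\begin{gather*}
 J=\lfloor\log_2n\rfloor+1,\qquad \theta=\zeta/4,\qquad B=\lceil64L/\zeta^2\rceil,\qquad T=6JBk^2,\qquad H=\log(2T/\beta),\\
 R=\min\{L,\log(12/\delta)\},\qquad w=\frac{16R}\eps,\qquad\gamma=\frac{\eps}{16\sqrt{RJB}}.
\end{gather*}
These choices give
\begin{equation}\label{eq:params}
 w\ge2,\qquad\gamma w\le1/8,\qquad2\gamma^2wJB=\eps/8.
\end{equation}

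\paragraph{Input noise.}
A \emph{spike} is one of the $4N$ vectors $\pm we$, where $e$ is a standard basis vector of $\R^{\X}\times\R^{\X}$. Draw $K$ with $\Pr[K=t]=2^{-t-1}$ for $t\ge0$, and let $Z$ be the sum of $K$ independent uniform spikes. The mechanism reads the data only through $v=(v^+,v^-)=(x,x)+Z$.

\paragraph{Levels and tests.}
Each $i\in\X$ has a level in $\{0,\dots,J\}$, a counter, and a weight $y_i$. On entering level $j<J$, it receives counter $0$ and weight $n/(2^jN)$. On entering level $J$, it receives weight $0$. All elements begin by entering level $0$.

For a query $f$ and a level $j<J$, let $g$ agree with $f$ on the elements currently at level $j$ and vanish elsewhere. The test with sign $s\in\{\pm1\}$ \emph{fires} with probability $\sigma(u)=1/(1+\e^{-u})$, where
\begin{equation}\label{eq:test}
 u=\gamma\Bigl(s\bigl(g(v^s)-g(y)\bigr)-2\theta g(y)\Bigr)-2H.
\end{equation}
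If it fires, every $i$ with $g_i=1$ has its weight multiplied by $\e^{s\theta}$ and its counter increased by one. An element whose counter reaches $B$ moves to the next level. The procedure $\Chk(f,j)$ runs the positive test and, if that does not fire, the negative test. After a firing it recomputes $g$ and starts again. It returns as soon as $g=0$ or neither test fires.

\paragraph{Two schedules.}
The \emph{interactive} schedule answers an incoming query $f$ by calling $\Chk(f,0),\dots,\Chk(f,J-1)$ and releasing $f(y)$. The \emph{offline} schedule treats $j=0,\dots,J-1$ in order. At level $j$ it makes passes over $\F$, calling $\Chk(f,j)$ for each $f$, until a whole pass has no firing. At the end it releases $y$.

No element enters level $j$ while that level is being processed, so a fixed $f$ fires at most $B$ times during this period. A call with $t$ firings runs at most $2(t+1)$ tests. Hence the interactive schedule runs at most $2J(B+1)$ tests per query. The offline schedule has at most $kB$ firings and $kB+1$ passes per level. Both therefore run at most $T$ tests in total.

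\medskip
Fix a schedule and, in the interactive case, a deterministic analyst. The \emph{transcript} $\tau$ is the sequence of test outcomes, and it determines everything released. Let $P_v(\tau)$ be its probability when the tests read an arbitrary real vector $v$.

\begin{lemma}[Likelihood Interpolation]\label{lem:interp}
Let $e$ be a standard basis vector of $\R^{\X}\times\R^{\X}$ and let $\xi\in\{\pm1\}$. There is $\lambda\in(0,2/w]$ such that, for all $v$ and $\tau$,
\[
 P_{v+\xi e}(\tau)\le\e^{\eps/8}\,P_v(\tau)^{1-\lambda}\,P_{v+w\xi e}(\tau)^\lambda.
\]
\end{lemma}

The proof is in Appendix~\ref{app:interp}. It uses the two copies of the data to ensure that changing one coordinate moves all affected tests in the same direction.

\begin{theorem}[Polynomial-Time Relative Error Bound]\label{thm:seq}
Both schedules are $(\eps,\delta)$-differentially private, including when $\delta=0$. With probability at least $1-\beta$, their answers are $(\zeta,\alpha)$-accurate with
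\[
 \alpha=\frac{8JH}\gamma
 =O\biggl(\frac{\log^{3/2}(2n)\sqrt{LR}}{\zeta\eps}\,\log\frac{2kJL}{\zeta\beta}\biggr).
\]
After sampling $Z$, the interactive schedule uses $O(NJB)$ arithmetic operations for each of $k$ adaptively chosen queries. The offline schedule uses $O(NJBk^2)$ in total.
\end{theorem}
\begin{proof}[Proof sketch]
Adding one more spike changes the law of $Z$ by a factor at most $8N$. Lemma~\ref{lem:interp} raises this factor to the power $\lambda=O(\eps/R)$, which gives privacy. For accuracy, Lemma~\ref{lem:step} shows that at most $n/2^j$ records ever reach level $j$. No record reaches level $J$, and each lower level contributes $O(H/\gamma)$ to the additive term. Appendix~\ref{app:seq} contains the complete proof.
\end{proof}

\appendix
\section{Deferred Proofs}
\subsection{Proof of the Likelihood Interpolation}\label{app:interp}
\begin{proof}[Proof of Lemma~\ref{lem:interp}]
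Let $e$ correspond to element $i$ of the copy $v^s$, and put $\rho=s\xi\in\{\pm1\}$. Fix $\tau$. It determines the restricted query $g_t$, the sign $s_t$, and the weights at each test $t$, independently of $v$. Let $o_t\in\{0,1\}$ indicate a firing, and let $u_t$ be the value \eqref{eq:test} at $v$. Then
\[
 \log P_v(\tau)=\sum_t\bigl(o_tu_t-\log(1+\e^{u_t})\bigr).
\]
Put $a_t=\gamma$ if $s_t=s$ and $(g_t)_i=1$, and $a_t=0$ otherwise. Moving from $v$ to $v+r\xi e$ adds $\rho ra_t$ to $u_t$. The derivative of $\log(1+\e^u)$ is $\sigma(u)$, so
\[
 D(r):=\log\frac{P_{v+r\xi e}(\tau)}{P_v(\tau)}=\rho\bigl(rA-\Psi(r)\bigr),
\]
where
\[
 A=\sum_to_ta_t,\qquad\Psi(r)=\int_0^r\sum_ta_t\,\sigma(u_t+\rho r'a_t)\,\mathrm dr'.
\]
On every transcript, element $i$ takes part in at most $JB$ firings. Hence $0\le A\le\gamma JB$.

The function $\log\sigma$ is $1$-Lipschitz. Thus the nonnegative integrand of $\Psi$ varies by a factor at most $\e^{\gamma w}$ on $[0,w]$. Comparing its averages on $[0,1]$ and $[0,w]$ gives
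\[
 \e^{-\gamma w}\,\frac{\Psi(w)}w\le\Psi(1)\le\e^{\gamma w}\,\frac{\Psi(w)}w.
\]
Set $\lambda=\e^{-\rho\gamma w}/w$, which does not depend on $v$ or $\tau$. For either value of $\rho$, the last display gives $\rho(\Psi(1)-\lambda\Psi(w))\ge0$. By \eqref{eq:params}, we also have $\lambda\le2/w$ and $|1-\lambda w|\le2\gamma w$. Therefore
\[
 D(1)-\lambda D(w)=\rho A(1-\lambda w)-\rho\bigl(\Psi(1)-\lambda\Psi(w)\bigr)\le2\gamma^2wJB=\eps/8.
\]
Exponentiating proves the lemma.
\end{proof}

\subsection{Proof of the Polynomial-Time Bound}\label{app:seq}
\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Each test costs $O(N)$ operations, so the running times follow from the test counts. By averaging over the analyst's coins, we may assume that the analyst is deterministic.

\paragraph{Privacy.}
For a set $S$ of transcripts, put $Q_v(S)=\E_Z[P_{v+Z}(S)]$. For any spike $h$ and any value $z$ of $Z$, appending $h$ to the sequence of spikes shows that $\Pr[Z=z+h]\ge\Pr[Z=z]/(8N)$. Consequently
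\[
 Q_{v+h}(S)=\sum_z\Pr[Z=z]\,P_{v+z+h}(S)\le8N\,Q_v(S).
\]
Apply Lemma~\ref{lem:interp} at $v+Z$, sum over $\tau\in S$, and average over $Z$. Since $\lambda\le1$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
 Q_{v+\xi e}(S)\le\e^{\eps/8}\,Q_v(S)^{1-\lambda}\,Q_{v+w\xi e}(S)^\lambda,
 \qquad\lambda R\le\eps/8.
\end{equation}
Replacing a record changes $(x,x)$ by four steps of the form $\xi e$.

If $R=L$, then $(8N)^\lambda\le\e^{\eps/8}$, and \eqref{eq:holder} gives $Q_{v+\xi e}(S)\le\e^{\eps/4}Q_v(S)$. Four steps give pure $\eps$-differential privacy.

Otherwise $R=\log(12/\delta)$. For $p\in[0,1]$, the cases $p\ge\e^{-R}$ and $p<\e^{-R}$ both give $p^{1-\lambda}\le\e^{\lambda R}(p+\e^{-R})$. Bounding the last factor in \eqref{eq:holder} by one, we obtain $Q_{v+\xi e}(S)\le\e^{\eps/4}(Q_v(S)+\e^{-R})$. Four steps give the factor $\e^\eps$ and an additive term at most $4\e^{\eps-R}\le\delta$.

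\paragraph{Correctness of the Tests.}
Given the past, a test with $u<-H$ fires with probability at most $\e^{-H}$, and a test with $u>H$ fails to fire with probability at most $\e^{-H}$. Except with probability $T\e^{-H}=\beta/2$, neither event ever occurs. Except with probability $\beta/2$, we also have $K\le\log_2(2/\beta)\le2H$, and thus $\|Z\|_1\le2wH\le H/\gamma$.

Assume from now on that neither exception occurs. Writing $\Delta=s(g(x)-g(y))$ at a test, we obtain from \eqref{eq:test} that
\begin{equation}\label{eq:outcomes}
 \Delta\ge2\theta g(y)\quad\text{if it fires},\qquad
 \Delta\le2\theta g(y)+4H/\gamma\quad\text{otherwise}.
\end{equation}

\paragraph{Mass of the Levels.}
Let $U_j$ be the set of elements that ever reach level $j$. We show by induction that $\sum_{i\in U_j}x_i\le n_j:=n/2^j$. This is clear for $j=0$.

Assume the bound for some $j<J$. For $i\in U_j$, let $y_i^{(j)}$ equal $n_j/N$ until $i$ enters level $j$, and let it receive exactly the multiplications applied to $i$ at that level. Let $\Phi\ge0$ be $\KL(x\|y^{(j)})$ restricted to $U_j$. Since $x_i\le n_j$ on $U_j$, the initial value of $\Phi$ is at most $n_j\log N+n_j\le n_jL$.

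Only firings at level $j$ change $\Phi$. At such a firing, \eqref{eq:outcomes} gives $g(x)\le g(y)+\Delta\le\Delta/\theta$. By Lemma~\ref{lem:step}, $\Phi$ decreases by at least
\[
 \theta\Delta-\theta^2g(y)\ge\theta\Delta/2\ge\theta^2g(x)/2.
\]
Every element of $U_{j+1}$ took part in $B$ firings at level $j$. Summing over these firings gives
\[
 B\sum_{i\in U_{j+1}}x_i\le\sum_{\text{firings at level }j}g(x)\le\frac{2n_jL}{\theta^2}.
\]
As $B\ge4L/\theta^2$, the induction is complete. In particular, $n_J<1$, so $x$ vanishes on $U_J$.

\paragraph{Accuracy.}
When $\Chk(f,j)$ returns, either $g=0$ or both tests have failed to fire. By \eqref{eq:outcomes}, we then have $|g(y)-g(x)|\le2\theta g(y)+4H/\gamma$. Using $g(y)\le g(x)+|g(y)-g(x)|$ and $2\theta\le1/2$, we get
\[
 |g(y)-g(x)|\le\zeta g(x)+8H/\gamma.
\]
Calls at higher levels do not change the members or weights of level $j$. Thus this bound holds at all levels $j<J$ when the interactive schedule answers $f$. It also holds for all $f$ and $j<J$ at the end of the offline schedule, because the last pass at each level has no firing. Both $x$ and $y$ vanish at level $J$, so summing over the levels gives $|f(y)-f(x)|\le\zeta f(x)+8JH/\gamma$.
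\end{proof}

\section{Lower Bound Proof}\label{app:lower}
Lower bounds for relative error also appear in \citet[Section~4]{PREM}. We give a direct packing proof with explicit conditions. It covers arbitrary answers, not only synthetic histograms.

\begin{proposition}[Pure-Privacy Lower Bound]\label{prop:lower}
Let $0<\eps\le1$, $0<\zeta\le1/16$, and $k\ge2$. Put $D=\zeta^{-2}\log k$ and $\Lambda_0=\log N\log k/\eps$. Suppose that $N\ge D^2$, $k\ge(D\log N)^2$, and $n\ge\Lambda_0$. There is a family of at most $k$ counting queries with the following property. If an $\eps$-differentially private mechanism is $(\zeta,\alpha)$-accurate with probability at least $2/3$ on every dataset of size $n$, then
\[
 \alpha\ge c\min\{\sqrt{n\Lambda_0},\ \Lambda_0/\zeta\},
\]
where $c>0$ is an absolute constant.
\end{proposition}
\begin{proof}
The hypotheses give, in turn, $D>177$, $\log N>10$, $\log k>14$, $D>3500$, and $\log N>16$. Define the positive integers
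\[
 t=\Bigl\lfloor\frac{\log k}7\Bigr\rfloor,\quad
 r=\Bigl\lfloor\frac{\log N}{16\eps}\Bigr\rfloor,\quad
 s=\Bigl\lfloor\min\Bigl\{\frac1{(16\zeta)^2},\frac n{2tr}\Bigr\}\Bigr\rfloor,\quad
 d=2ts,\quad M=\lceil\sqrt N\rceil.
\]
Then $4\le d\le D/896$, $rd\le n$, and $dM+1\le N$. We may therefore assume that $\X$ contains $[d]\times[M]$ and one further point $*$.

\emph{Datasets.} At most $2^dM^{d/2}$ words of $[M]^d$ lie within Hamming distance $d/2$ of a given word. Greedy selection gives a set $\mathcal C\subseteq[M]^d$ with pairwise distances at least $d/2$ and
$|\mathcal C|\ge(\sqrt M/2)^d\ge N^{d/8}$.
For $a\in\mathcal C$, let $x_a$ have $r$ records at each point $(j,a_j)$ and its other $n-rd$ records at $*$.

\emph{Queries.} Draw $k$ independent queries, each uniform in $\{0,1\}^{[d]\times[M]}$ and zero elsewhere. For distinct $a,a'\in\mathcal C$, the quantity $(f(x_a)-f(x_{a'}))/r$ is a sum of at least $ts$ independent variables, each equal to $-1,0,1$ with probabilities $1/4,1/2,1/4$. Split them into $t$ blocks of size at least $s$.

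The sum $S$ of a block of size $m$ is symmetric, with $\E S^2=m/2$ and $\E S^4\le3m^2/4$. The Paley--Zygmund inequality gives $\Pr[S^2\ge m/4]\ge1/12$, and hence $\Pr[S\ge\sqrt s/2]\ge1/24$. With probability at least $24^{-t}\ge k^{-1/2}$, we thus have
\[
 f(x_a)-f(x_{a'})\ge\Gamma:=rt\sqrt s/2.
\]
All $k$ queries miss this bound with probability at most $\e^{-\sqrt k}$. There are at most $N^{2d}<\e^{\sqrt k}$ pairs, so some family separates every pair by at least $\Gamma$. Fix such a family.

\emph{Packing.} Every query satisfies $\zeta f(x_a)\le\zeta rd\le\Gamma/4$. If $\alpha<\Gamma/4$, the sets of answers accurate for different $x_a$ are disjoint. Any two of these datasets differ in at most $rd$ records. On one fixed $x_a$, the mechanism therefore hits each of these sets with probability at least $\frac23\e^{-\eps rd}\ge\frac23N^{-d/16}$. Summing gives $1\ge\frac23N^{d/16}\ge\frac23N^{1/4}$, a contradiction.

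Hence $\alpha\ge rt\sqrt s/8$. The claim follows from $rt\ge\Lambda_0/448$ and the definition of $s$.
\end{proof}

For $\beta=1/3$ and $p_f=1/k$, Theorem~\ref{thm:main} has $\Lambda_f=O(\Lambda_0)$. Using $f(x)\le n$ or Corollary~\ref{cor:relative} therefore matches each term of the minimum.

\section{Additional Related Work}
\paragraph{Additive error under pure privacy.}
\citet{Nik23} obtained the square-root rate for average error. For maximum error, \citet{Fit26} replaces the law of a multiplicative-weights transcript by an envelope of likelihoods and controls that envelope through sparse approximations of changes to the dataset. \citet{Zou26} approaches pure-privacy query release by smoothing the input with Laplace noise. Our spikes are related to both ideas. Lemma~\ref{lem:interp} differs in that its loss depends on the number of updates involving one element, whereas the total number of updates may grow with $n$.

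\paragraph{Relative error and individual budgets.}
Splitting the universe into logarithmically many parts of decreasing mass is an idea from PREM \citep{PREM}. Charging an element only for the tests that fire on it follows \citet{KMS21} and \citet{CL23}. \citet{LWY26} study relative error in the continual-release model.

\paragraph{Gibbs sampling.}
The privacy of posterior sampling with bounded log-likelihoods is well known \citep{WFS15}, and our privacy argument for $\Pi_x$ is of this kind. Lemma~\ref{lem:append} is a discrete counterpart of the integration-by-parts identity that bounds energy gradients under a smooth Gibbs measure.

\section{Limitations and Further Directions}
\paragraph{Computation.}
For finite $\F$, one can sample $\Pi_x$ by proposing a list with probability proportional to $\mu$ and accepting it with probability $\exp(-\eta E_x(y_\omega))$. We have no polynomial bound on the number of proposals. Whether polynomial time or adaptivity requires the extra logarithmic factors of Theorem~\ref{thm:seq} is open. All our guarantees assume exact real arithmetic and sampling, and ``polynomial'' refers to $N$ and $k$ rather than their logarithms.

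\paragraph{Other Parameter Ranges.}
The upper bounds hold for all $N$, $k$, and $n$, but we claim optimality only under the conditions of Proposition~\ref{prop:lower}. Under approximate privacy, it remains open whether a bound with $\sqrt{\log N}$ can be made independent of $n$.
\end{document}
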